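# A short proof of Nash approximation for holomorphic solutions of algebraic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bilski's theorem that holomorphic solutions of Nash equations can be approximated by Nash solutions. The main ingredient is a global substitute for Weierstrass preparation, obtained from a random linear combination of high powers of the coordinates. With it, Artin's local induction works on a whole polydisc. The proof needs no discriminants, holomorphic chains, normalization or desingularization, and it also gives Lempert's global theorem. An independent appendix gives a short proof of Bilski's theorem on convergence of components.

## 1. Introduction

A holomorphic function $g$ is *Nash* if it locally satisfies a nontrivial polynomial equation $P(x,g(x))=0$. A domain in $\mathbb C^n$ is *Runge* if its holomorphic functions are locally uniform limits of polynomials. We do not require it to be pseudoconvex.

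Let $f:\Omega\to\mathbb C^m$ be holomorphic on a domain $\Omega\subset\mathbb C^n$. A *relation* of $f$ is a Nash function $Q$, defined near the graph of $f$, with $Q(x,f(x))\equiv0$. We call $f$ *approximable* on an open set $G\Subset\Omega$ if there are Nash maps $f^\nu:G\to\mathbb C^m$, converging uniformly to $f$, such that every relation $Q$ of $f$ satisfies $Q(x,f^\nu(x))\equiv0$ for all large $\nu$.

**Theorem 1.** *If $\Omega$ is biholomorphic to a Runge domain, then every holomorphic map $f:\Omega\to\mathbb C^m$ is approximable on every open set $G\Subset\Omega$.*

This contains the approximation theorem of [B1] at full strength. Its local form, Theorem 1.1 there, is the case of a small polydisc. Its semi-global form, Theorem 3.8, gives approximation on the members of a recursively defined family $\mathcal U_{f,R}$ of open sets. By definition, each member is relatively compact in a subdomain that is biholomorphic to a Runge domain ($n>1$) or is simply connected, hence Runge ($n=1$). So Theorem 1 applies, and the other conditions defining $\mathcal U_{f,R}$ are not needed.

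### Known proofs

The local theorem follows from Artin's work [A1, A2]. The simplest direct proof I know is that of Bilski and Scheiblechner [BS]; see also [B2]. Van den Dries [vD] proved the global theorem in one variable, and Demailly, Lempert and Shiffman [DLS] proved it for smooth targets.

I know of three routes to the semi-global theorem.

* Lempert [L] proves the global theorem (Theorem 2 below) from Popescu's general Néron desingularization.
* Bilski [B1] uses discriminants, a theorem on convergence of irreducible components, and an induction that controls convergence of holomorphic chains. The family $\mathcal U_{f,R}$ records where Weierstrass preparation is available at every stage.
* Bilski and Parusiński [BP] prove the global theorem geometrically. They use Bilski's component theorem, normalization, an analysis of the singularities of discriminants, and an iterated construction resembling blowing up.

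### What is new

The contribution is the proof, since Theorem 1 can also be deduced from [L]. Two steps appear to be new.

1. Lemmas 2 and 3 give a global preparation on any polydisc, with $n$ monic polynomials in place of one.
2. In Section 5 we approximate the preparation identity together with $f$. A single matrix inversion then gives the divisibility that Newton's method requires.

The rest adapts known ideas. Division followed by induction on dimension is Artin's scheme [A1]. The Newton step is the scalar form of Tougeron's lemma used in [vD, BS]. We apply it to each coordinate separately, which removes the reduction to a hypersurface and the lifting lemma of [BS]. The use of high powers is inspired by Bishop's special analytic polyhedra [Bi]. The reduction to polydiscs is Oka's device, used in this setting in [L, BP]. The treatment of the biholomorphism follows [B1].

### Conventions and tools

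We write $|\cdot|$ for the maximum norm and $\Delta^n_r=\{x\in\mathbb C^n:|x|<r\}$. Convergence is locally uniform unless stated otherwise, and we freely discard finitely many terms of a sequence.

Nash maps are stable under sums, products, composition, local inversion and the implicit function theorem. A holomorphic function on a domain that satisfies a nontrivial polynomial equation with Nash coefficients is Nash; see [T1]. We also use four textbook facts. For (A) and (B) see [GR], and for (C) and (D) see [C].

**(A)** *Nullstellensatz and Cartan's Theorem B.* Let $v,g_1,\dots,g_l$ be holomorphic near the closure of a polydisc $B$, and let $v$ vanish on the common zeros of the $g_j$. Then a power of $v$ lies in the ideal $(g_1,\dots,g_l)\mathcal O(B)$.

**(B)** *Cartan's extension theorem.* A holomorphic function on a closed analytic subset of a polydisc extends to the polydisc.

**(C)** *Branched coverings.* Let $X\subset U\times\mathbb C^k$ be analytic, of pure dimension $\dim U$, and proper over the domain $U$. Then $X$ is a finite branched covering of $U$. Counting points with multiplicity,
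$$P_X(x;\xi,t)=\prod_{(x,z)\in X}(t-\xi\cdot z)$$
is a polynomial in $(\xi,t)\in\mathbb C^k\times\mathbb C$ with coefficients in $\mathcal O(U)$. We put $P_\emptyset=1$.

**(D)** *Lelong's estimates.* An analytic set of pure dimension $d$ has locally finite $2d$-dimensional volume. Its volume in a Euclidean ball of radius $\varepsilon$, centred on the set and contained in the ambient domain, is at least $c_d\varepsilon^{2d}$, where $c_d>0$.

## 2. Newton's method

**Lemma 1.** *Let $f:\Omega\to\mathbb C^m$ be holomorphic on a domain. There are a polynomial map $F(x,w)$ and a polynomial $H(x,w)$, with $F(x,f)\equiv0$ and $H(x,f)\not\equiv0$, that have the following property. Suppose that on a domain $G'\subset\Omega$ there are Nash maps $g^\nu\to f$ and holomorphic maps $e^\nu\to0$ with*
$$F(x,g^\nu)=H(x,g^\nu)\,e^\nu. \tag{1}$$
*Then $f$ is approximable on every open set $G\Subset G'$.*

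*Proof.* Order the components so that $f'=(f_1,\dots,f_\ell)$ is a transcendence basis of $\mathbb C(x,f)$ over $\mathbb C(x)$, and write $w=(w',w'')$ accordingly. For $j>\ell$, let $F_j(x,w',w_j)$ be the minimal polynomial of $f_j$ over $\mathbb C(x,f')$, with denominators cleared. Put
$$F=(F_j)_{j>\ell},\qquad \delta_j=\partial F_j/\partial w_j,\qquad H=\prod_{j>\ell}\delta_j^2.$$
By minimality, $H(x,f)\not\equiv0$. Taylor's formula gives polynomials $S_j$ such that
$$F_j(x,w',w_j+\delta_js)=F_j+\delta_j^2\,\bigl(s+s^2S_j(x,w,s)\bigr).$$
By (1), $F_j(x,g^\nu)=\delta_j(x,g^\nu)^2\eta_j^\nu$ with holomorphic $\eta_j^\nu\to0$.

Enlarge $G$ so that it is connected. Choose $\sigma>0$ such that $|sS_j(x,g^\nu(x),s)|\le\frac12$ for $x\in G$, $|s|\le\sigma$ and all $j,\nu$. By Rouché's theorem, for large $\nu$ the equation
$$\eta_j^\nu(x)+s+s^2S_j(x,g^\nu(x),s)=0$$
has exactly one root $s_j^\nu(x)$ in $|s|<\sigma$. This root is simple, hence holomorphic in $x\in G$, and $|s_j^\nu|\le2|\eta_j^\nu|$. Set
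$$f_j^\nu=g_j^\nu\quad(j\le\ell),\qquad f_j^\nu=g_j^\nu+\delta_j(x,g^\nu)s_j^\nu\quad(j>\ell).$$
Then $F(x,f^\nu)=0$, and $f^\nu\to f$ uniformly on $G$. For large $\nu$ we have $\delta_j(x,f^\nu)\not\equiv0$. So the equation $F_j=0$ for $f_j^\nu$ is nontrivial, and $f^\nu$ is Nash.

Let $Q$ be a relation of $f$, and fix $x_0\in G$ with $H(x_0,f(x_0))\ne0$. Near $(x_0,f(x_0))$, the set $\{F=0\}$ is the graph of a Nash map $w''=\psi(x,w')$. The Nash germ $q(x,w')=Q(x,w',\psi(x,w'))$ satisfies $q(x,f'(x))=0$.

If $q\not\equiv0$, then $\sum_i a_i(x,w')q^i=0$ for some polynomials $a_i$ with $a_0\ne0$. This gives $a_0(x,f')=0$, contrary to algebraic independence. Hence $Q$ vanishes on $\{F=0\}$ near $(x_0,f(x_0))$. For large $\nu$, the function $Q(x,f^\nu)$ is defined on $G$ and vanishes near $x_0$, so it vanishes on $G$. ∎

## 3. Global preparation

In this section $0<\theta<1<R$, the function $h\not\equiv0$ is holomorphic on $\Delta_R^n$, and $Z=\{h=0\}$.

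**Lemma 2.** *There are $r\in(1,R)$ and a polynomial map $p:\mathbb C^n\to\mathbb C^{n-1}$ such that*
$$|p|<1\ \text{ on }\overline{\Delta^n_\theta},\qquad |p|>1\ \text{ on }Z\cap\{|x|=r\}.$$

*Proof.* For $n=1$, choose a circle that misses $Z$. So let $d=n-1\ge1$. Fix $1<\alpha<\beta<R$, let $k$ be a large integer, and put $\varepsilon=\alpha^{-k}$. Implied constants will not depend on $k$.

Let $N$ be a maximal $\varepsilon$-separated subset of $S=Z\cap\{\alpha\le|x|\le\beta\}$. The Euclidean balls of radius $\varepsilon/2$ about its points are disjoint and lie in a fixed compact subset of $\Delta^n_R$. By (D), $\#N=O(\varepsilon^{-2d})$.

Put
$$p(x)=Ax^k,\qquad x^k=(x_1^k,\dots,x_n^k),$$
where the entries of the $d\times n$ matrix $A$ are independent and uniformly distributed in the unit disc. On $\overline{\Delta_\theta^n}$ we have $|p|\le n\theta^k<1$. For $v\ne0$ and $\tau>0$,
$$\Pr\bigl(|Av|\le\tau|v|\bigr)\le\tau^{2d}. \tag{2}$$
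Indeed, fix all columns except one that multiplies a largest coordinate of $v$. Each of the $d$ remaining entries must then lie in a given disc of radius $\tau$.

Call $z\in N$ *bad* if $|p(z)|\le(2nk+1)\varepsilon|z|^k$. By (2), the expected number of bad points is $O(k^{2d})$. Fix a matrix $A$ with no more bad points than this expectation.

Suppose that $x\in S$ and $|p(x)|\le1$, and take $z\in N$ with $|x-z|\le\varepsilon$. Since $|z|\ge\alpha$ and $(1+\varepsilon)^k\le2$ for large $k$,
$$|p(z)|\le1+nk\varepsilon(|z|+\varepsilon)^{k-1}\le\varepsilon|z|^k+2nk\varepsilon|z|^k.$$
So $z$ is bad. The norms $|x|$ of all such points $x$ therefore lie in $O(k^{2d})$ intervals of length $2\alpha^{-k}$. For large $k$ these intervals do not cover $[\alpha,\beta]$. Take $r\in[\alpha,\beta]$ outside them. ∎

Let $B=D\times\Delta_\rho^n$, where $D\subset\mathbb C^{n-1}$ is a polydisc, and write $(y,x)$ for its points. A *Weierstrass system* on $B$ is a column $W=(W_1,\dots,W_n)$ of the following kind. Each $W_i(y,x_i)$ is a monic polynomial in the single variable $x_i$ with coefficients in $\mathcal O(D)$, and all roots lie in a fixed compact subset of $\Delta^1_\rho$.

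**Lemma 3.** *There are a polynomial map $p:\mathbb C^n\to\mathbb C^{n-1}$, a polydisc $B=D\times\Delta^n_\rho$ with $1<\rho<R$ and $p(\overline{\Delta^n_\theta})\subset D$, and a Weierstrass system $W$ on $B$, such that*
$$W=a\,h(x)+b\,(y-p(x)) \tag{3}$$
*for a column $a$ and a matrix $b$ with entries in $\mathcal O(B)$.*

*Proof.* Take $p$ and $r$ from Lemma 2. The compact set $Z\cap\{|x|\le r,\ |p|\le1\}$ misses $\{|x|=r\}$, so it lies in $\Delta_\rho^n$ for some $\rho\in(1,r)$. Hence
$$\Gamma=\{(y,x)\in\Delta_1^{n-1}\times\Delta_r^n:\ h(x)=0,\ y=p(x)\}$$
is proper over $\Delta_1^{n-1}$. It is isomorphic to an open subset of $Z$, so it is empty or of pure dimension $n-1$.

By (C), the polynomials $W_i(y,t)=\prod_{(y,z)\in\Gamma}(t-z_i)$ have holomorphic coefficients. Their roots lie in a fixed compact subset of $\Delta^1_\rho$, and $W_i(y,x_i)$ vanishes on $\Gamma$. Choose $D=\Delta_\lambda^{n-1}$, with $\lambda<1$, containing $p(\overline{\Delta_\theta^n})$. By (A), we obtain (3) on $B$ after replacing each $W_i$ by a power. ∎

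## 4. Division

The next lemma is ordinary Weierstrass division, performed one variable at a time. Let $W$ be a Weierstrass system on $B$, and let $(W)$ be the ideal it generates in $\mathcal O(B)$. Call an element of $\mathcal O(D)[x]$ a *remainder* if its degree in each $x_i$ is less than $\deg W_i$.

**Lemma 4.**

1. *Every $v\in\mathcal O(B)$ is congruent modulo $(W)$ to a unique remainder.*
2. *Let $W^\nu$ be Weierstrass systems of the same degrees whose coefficients converge uniformly to those of $W$. If $v^\nu\in(W^\nu)$ and $v^\nu\to0$, then $v^\nu=\sum_iq_i^\nu W_i^\nu$ with holomorphic $q_i^\nu\to0$.*

*Proof.* Suppress all variables except $x_i$. Cauchy's formula gives $v=W_i\mathcal Q_iv+\mathcal R_iv$, where
$$\mathcal Q_iv=\frac1{2\pi\mathrm i}\oint\frac{v(\zeta)}{W_i(\zeta)}\frac{d\zeta}{\zeta-x_i},\qquad
\mathcal R_iv=\frac1{2\pi\mathrm i}\oint\frac{v(\zeta)}{W_i(\zeta)}\frac{W_i(\zeta)-W_i(x_i)}{\zeta-x_i}\,d\zeta.$$
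The integrals are over a circle enclosing $x_i$ and the roots of $W_i$.

The operator $\mathcal R_i$ projects onto polynomials of degree less than $\deg W_i$ in $x_i$, and it kills multiples of $W_i$. The $\mathcal R_i$ commute by Fubini's theorem. So $\mathcal R=\mathcal R_n\cdots\mathcal R_1$ projects onto remainders and kills $(W)$. Moreover,
$$v=\mathcal Rv+\sum_iW_i\,\mathcal Q_i\mathcal R_{i-1}\cdots\mathcal R_1v.$$
This proves part 1. For part 2, apply the same formula to $v^\nu$ and $W^\nu$. The remainder is zero. The quotients tend to zero because, on circles of radius close to $\rho$, the $|W_i^\nu|$ are bounded above and away from zero uniformly in $\nu$. ∎

## 5. Proof of Theorem 1 for polydiscs

We prove Theorem 1 for $\Omega=\Delta^n_R$ by induction on $n$. For $n=0$ the map is constant and there is nothing to prove.

Let $n\ge1$. After scaling, $G\Subset\Delta^n_\theta$ with $\theta<1<R$. Take $F$ and $H$ from Lemma 1, and apply Lemma 3 to $h=H(x,f)$. The map $u=(f,a,b)$ is holomorphic on $B$ and satisfies
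$$\Phi(y,x,u)=(0,W), \tag{4}$$
where $\Phi$ is the polynomial map
$$\Phi(y,x,w,a,b)=\bigl(F(x,w),\ aH(x,w)+b(y-p(x))\bigr).$$

**Step 1: divide.** By Lemma 4, $u=u_0+\sum_iq_iW_i$, where the components of $u_0$ are remainders. Let $c(y)$ list the coefficients of $u_0$ and the non-leading coefficients of the $W_i$.

Treat these coefficients for a moment as indeterminates, and divide $\Phi(y,x,u_0)$ by $W_1,\dots,W_n$ as polynomials in $x$. Since the $W_i$ are monic, the coefficients of the remainder form a polynomial map $T(y,c)$. By (4),
$$\Phi(y,x,u_0)\equiv\Phi(y,x,u)\equiv0\pmod{(W)}.$$
Uniqueness of remainders gives $T(y,c(y))=0$ on $D$.

**Step 2: approximate.** The map $c$ depends on only $n-1$ variables. Shrink $D$ slightly, keeping $p(\overline{\Delta_\theta^n})\subset D$. By induction there are Nash maps $c^\nu$, converging to $c$ uniformly on $D$, with $T(y,c^\nu)=0$.

Let $u_0^\nu$ and $W^\nu$ be the polynomials with coefficients $c^\nu$. By continuity of roots, $W^\nu$ is a Weierstrass system for large $\nu$. Let $q_i^\nu\to q_i$ be Taylor polynomials, and put
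$$u^\nu=(g^\nu,a^\nu,b^\nu)=u_0^\nu+\sum_iq_i^\nu W_i^\nu.$$
These maps are Nash and converge to $u$ on $B$. Since $T(y,c^\nu)=0$,
$$\Phi(y,x,u^\nu)\equiv\Phi(y,x,u_0^\nu)\equiv0\pmod{(W^\nu)}.$$

**Step 3: invert a matrix.** The components of $\Phi(y,x,u^\nu)-(0,W^\nu)$ lie in $(W^\nu)$, and they tend to zero by (4). Lemma 4 gives holomorphic matrices $E^\nu\to0$ and $M^\nu\to0$ such that
$$F(x,g^\nu)=E^\nu W^\nu,\qquad a^\nu H(x,g^\nu)+b^\nu(y-p(x))=(I+M^\nu)W^\nu.$$
Now set $y=p(x)$ with $x\in\Delta^n_\theta$. These points $(y,x)$ form a relatively compact subset of $B$, so $I+M^\nu$ is invertible on it for large $\nu$. Eliminating $W^\nu$ gives
$$F(x,g^\nu)=H(x,g^\nu)\,e^\nu,\qquad e^\nu=E^\nu(I+M^\nu)^{-1}a^\nu\to0.$$
Thus the Nash maps $x\mapsto g^\nu(p(x),x)$ converge to $f$ and satisfy (1) on $\Delta_\theta^n$. By Lemma 1, $f$ is approximable on $G$. ∎

**Remark.** The local theorem [B1, Theorem 1.1] needs neither Section 3 nor (A)–(D). After a linear change of coordinates, ordinary Weierstrass preparation gives $W=ah$ near the given point. The three steps then apply with this single polynomial in $x_n$, with $y=(x_1,\dots,x_{n-1})$, and without $p$ and $b$.

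## 6. From polydiscs to Runge domains

Oka's embedding turns the polydisc case into Lempert's theorem.

**Theorem 2** (Lempert). *Let $X\subset\mathbb C^n$ be algebraic, and let $K\subset X$ be compact and polynomially convex. Let $f$ be holomorphic near $K$ in $X$, with $F(x,f)=0$ for a polynomial map $F$. Then there are Nash maps $g^\nu$ on a neighbourhood $V$ of $K$ in $\mathbb C^n$ such that, on $V\cap X$, we have $F(x,g^\nu)=0$ and $g^\nu\to f$ uniformly.*

*Proof.* By polynomial convexity and compactness, there is a polynomial embedding
$$\iota(x)=(x/L,q_1(x),\dots,q_l(x))\in\mathbb C^N$$
such that $\iota(K)\subset\Delta_1^N$ and $f$ is defined on $X\cap\iota^{-1}(\Delta_1^N)$. Let $e_j$ be finitely many polynomials defining $\iota(X)$. By (B), $f=\tilde f\circ\iota$ on $X\cap\iota^{-1}(\Delta_1^N)$, with $\tilde f$ holomorphic on $\Delta_1^N$.

Choose $\rho'<\rho<1$ with $\iota(K)\subset\Delta_{\rho'}^N$. By (A), there are $k\ge1$ and holomorphic functions $c_{ij}$ with
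$$F_i(Lz_1,\dots,Lz_n,\tilde f(z))^k=\sum_jc_{ij}(z)e_j(z)\quad\text{on }\Delta^N_\rho.$$
These equations are relations of the map $(\tilde f,c)$. By Section 5 they have Nash solutions $(\tilde f^\nu,c^\nu)$ converging to it uniformly on $\Delta^N_{\rho'}$. Take $g^\nu=\tilde f^\nu\circ\iota$ on $V=\iota^{-1}(\Delta^N_{\rho'})$. ∎

*Proof of Theorem 1.* Let $\varphi:\Omega_0\to\Omega$ be a biholomorphism from a Runge domain. Choose domains with $G\Subset G'\Subset G''\Subset\Omega$, and put $K=\varphi^{-1}(\overline{G''})$. Take $F$ from Lemma 1. The map $v=(\varphi,f\circ\varphi)$ satisfies $F\circ v=0$.

Choose $\varepsilon>0$ with $K_\varepsilon=K+\overline{\Delta_\varepsilon^n}\subset\Omega_0$, and polynomial maps $P_\nu\to v$ uniformly on $K_\varepsilon$. On the polynomial hull of $K_\varepsilon$, the $P_\nu$ converge uniformly and $F\circ P_\nu\to0$. This hull contains $\widehat K+\Delta^n_\varepsilon$, because taking hulls commutes with translations. So $v|_K$ extends to a holomorphic solution of $F=0$ near $\widehat K$.

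Theorem 2, with $X=\mathbb C^n$, gives Nash maps $(\varphi^\nu,g^\nu)$ near $K$ that converge to $v$ uniformly on $K$ and satisfy $F(\varphi^\nu,g^\nu)=0$. We have $\varphi^\nu\circ\varphi^{-1}\to\mathrm{id}$ on $G''$. By the Cauchy estimates and the contraction principle, $\varphi^\nu$ therefore has a holomorphic right inverse $\chi^\nu$ on $G'$ for large $\nu$, with $\chi^\nu\to\varphi^{-1}$.

The maps $g^\nu\circ\chi^\nu$ are Nash, converge to $f$ on $G'$, and satisfy (1) with $e^\nu=0$. Lemma 1 completes the proof. ∎

## Appendix. Convergence of components

The other main result of [B1], Theorem 3.1, was not used above. It also has a short direct proof.

Closed sets $X_\nu$ converge to $X$ *locally uniformly* if every point of $X$ is a limit of points of $X_\nu$, and every compact set missing $X$ misses $X_\nu$ for large $\nu$.

Analytic sets of the same pure dimension converge *as chains* if, in addition, $T$ has intersection number $1$ with $X_\nu$ for large $\nu$. Here $T$ is any relatively compact submanifold of complementary dimension that meets $X$ transversally at a regular point $a$, with $\overline T\cap X=\{a\}$. By [T2], it suffices to check one such $T$ at each point of a dense set of regular points.

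**Theorem 3** (Bilski). *Let $X,X_\nu\subset U\times\mathbb C^k$ be branched coverings of a domain $U\subset\mathbb C^n$ as in (C), all with $s$ sheets, and let $X_\nu\to X$ locally uniformly. Let $\Sigma,\Sigma_\nu\subset U$ be the analytic sets over which the fibres have fewer than $s$ points. Suppose that their $(n-1)$-dimensional parts satisfy $D_\nu\to D$ as chains.*

*Then for every purely $n$-dimensional analytic set $Y\subset X$ and every open set $G\Subset U$, there are purely $n$-dimensional analytic subsets $Y_\nu\subset X_\nu$ of $G\times\mathbb C^k$ converging to $Y\cap(G\times\mathbb C^k)$ as chains.*

*Proof.* Call an open set $O\subset U$ *good* if, for large $\nu$, the polynomial $P_{X_\nu}$ has a factor $A_\nu\in\mathcal O(O)[\xi,t]$, monic in $t$ and of the same degree as $P_Y$, with $A_\nu\to P_Y$. Divisibility by a monic polynomial persists under analytic continuation of the coefficients. We show that every point has a good neighbourhood.

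*Points outside $\Sigma$.* Over a small ball, $X$ consists of $s$ disjoint graphs. Surround them by thin disjoint tubes. For large $\nu$, the set $X_\nu$ meets every tube and misses their lateral boundaries, so it has at least one sheet in each. Having $s$ sheets in all, it consists of one graph in each tube. These graphs converge to those of $X$.

Selecting the graphs near $Y$ shows that every open set $O\Subset U\setminus\Sigma$ is good. Such a set also misses $\Sigma_\nu$ for large $\nu$.

Near a point outside $\Sigma$, any admissible sequence $A_\nu$ must eventually make this selection. So two admissible sequences on a connected open set agree for large $\nu$. By gluing over finitely many balls, a compact set has a good neighbourhood whenever each of its points does.

*Points of codimension one.* Let $\Sigma'$ be the union of $\operatorname{Sing}D$ and the components of $\Sigma$ of dimension at most $n-2$. Let $a\in\Sigma\setminus\Sigma'$. In suitable coordinates, choose a polydisc $O'\times\Delta\Subset U$ about $a$ whose closed central vertical disc meets $\Sigma$ only at $a$, transversally. Shrinking $O'$, we have $O'\times C\Subset U\setminus\Sigma$ for an annulus $C\subset\Delta$ along $\partial\Delta$. Thus $A_\nu$ is defined on $O'\times C$.

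For large $\nu$, the set $D_\nu\cap(O'\times\Delta)$ is proper over $O'$. It has degree one by chain convergence. The rest of $\Sigma_\nu$ has dimension at most $n-2$. Hence, for almost every $x'\in O'$, the disc $\{x'\}\times\Delta$ meets $\Sigma_\nu$ in exactly one point.

The inclusion of $C$ in this punctured disc is a homotopy equivalence, so the subcovering selected over $C$ extends over the punctured disc. The coefficients of $A_\nu(x',\cdot)$ extend with it. They are bounded near the puncture, so they extend to $\Delta$. Their negative Laurent coefficients thus vanish for almost every $x'$, and hence for all $x'$. So $A_\nu$ extends to $O'\times\Delta$, where it converges to $P_Y$ by the maximum principle.

*Points of $\Sigma'$* (compare [BP, §4.2]). Since $\dim\Sigma'\le n-2$, such a point has, in suitable coordinates, a neighbourhood $O'\times B\Subset U$ with $B\subset\mathbb C^2$ a ball and $(\overline{O'}\times\partial B)\cap\Sigma'=\emptyset$. By the previous cases, $\overline{O'}\times\partial B$ has a good neighbourhood. Hartogs' extension theorem and the maximum principle show that $O'\times B$ is good.

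It follows that $\overline G$ has a good neighbourhood. For large $\nu$, put
$$Y_\nu=\{(x,z)\in G\times\mathbb C^k:\ A_\nu(x;\xi,\xi\cdot z)=0\text{ for all }\xi\}.$$
This set is analytic. Its fibres consist exactly of the points of $X_\nu$ whose linear factors occur in $A_\nu$. Off $\Sigma_\nu$ it is a union of sheets of $X_\nu$. Its fibres vary continuously, so it is the closure of that part and has pure dimension $n$.

Since $A_\nu\to P_Y$, the fibres of $Y_\nu$ converge uniformly to those of $Y$. Over $G\setminus\Sigma$ the convergence is locally graph by graph, so the intersection condition holds at a dense set of regular points of $Y$. This proves convergence as chains. ∎
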